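# A short proof of the limit theorem for empty boxes in the Bernoulli sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov, Marynych and Vatutin found the finite-dimensional limit of the number of empty boxes in the Bernoulli sieve when $|\log W|$ and $|\log(1-W)|$ have comparable, regularly varying tails. We give a short, self-contained proof of their theorem. We build the sieve from the Poisson process that defines the limit. Each point counted by the limit then produces an empty box, and a comparison of expectations shows that there are no others.

## 1. Introduction

Let $W_1,W_2,\dots$ be independent copies of a random variable $W$ with values in $(0,1)$. Put $T_0=1$ and $T_k=W_1\cdots W_k$. In the Bernoulli sieve [3], box $k$ is the interval $(T_k,T_{k-1}]$. The balls $U_1,U_2,\dots$ are independent, uniform on $(0,1)$, and independent of $(W_k)$.

After $n$ balls have been thrown, call box $k$ a *gap* if it is empty while $(0,T_{k-1}]$ contains a ball. The number $L_n$ of gaps is the number of empty boxes preceding the last occupied box.

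Write
$$\xi=-\log W,\qquad \eta=-\log(1-W),\qquad \bar F(x)=\mathbb P(\xi>x),\qquad \bar G(x)=\mathbb P(\eta>x),$$
and define $\xi_k,\eta_k$ from $W_k$ in the same way. The hypothesis is that, for some $\alpha\in(0,1)$, $c\in(0,\infty)$ and slowly varying $\ell$,
$$\bar F(x)\sim c\,\bar G(x)\sim x^{-\alpha}\ell(x),\qquad x\to\infty. \tag{H}$$

Let $X$ be the stable subordinator with $\mathbb E e^{-zX(s)}=\exp(-\Gamma(1-\alpha)sz^\alpha)$. Let $\{(s_k,j_k)\}$ be an independent Poisson process on $(0,\infty)^2$ with mean measure $\mathrm{Leb}\otimes\nu$, where $\nu(x,\infty)=c^{-1}x^{-\alpha}$. Define
$$R(u)=\#\{k:\ X(s_k)\le u<X(s_k)+j_k\},\qquad u>0.$$

**Theorem.** *Assume* (H).

**(a)** *For all $0<u_1<\dots<u_d$, as $t\to\infty$,*
$$\big(L_{\lfloor e^{u_1t}\rfloor},\dots,L_{\lfloor e^{u_dt}\rfloor}\big)\ \xrightarrow{d}\ \big(R(u_1),\dots,R(u_d)\big).$$

**(b)** *For every $u>0$ and $m=0,1,2,\dots$, we have $\mathbb P(R(u)=m)=c\,(c+1)^{-m-1}$.*

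**(c)** *One can construct $R$ and, for each $t>0$, a copy $(L^t_n)_{n\ge1}$ of the whole sequence $(L_n)_{n\ge1}$ on a single probability space, so that*
$$\lim_{t\to\infty}\mathbb E\,\big|L^t_{\lfloor e^{ut}\rfloor}-R(u)\big|=0\qquad\text{for every }u>0.$$

Parts (a) and (b) are exactly Theorem 1.2 of Iksanov, Marynych and Vatutin [9]. Part (c) implies (a), so we prove (b) and (c).

### Previous work

Gnedin, Iksanov and Marynych [4, Theorem 7.1] found the limit of $\mathbb EL_n$ for comparable tails. Iksanov [6] proved one-dimensional convergence to the geometric law by the method of moments. Neither result needs regular variation. The monograph [7] gives a general account of the subject.

The finite-dimensional statement is due to [9], and I know of no earlier proof by a different route. That proof has five stages.

1. The sieve is Poissonized, and its number of gaps is approximated by a perturbed random walk count. This takes four steps, based on Blackwell's theorem and the key renewal theorem.
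2. The Poissonization is removed.
3. The random walk with steps $\xi_k$ and the point process of the $\eta_k$ are shown to converge jointly in a product of a Skorokhod space and a space of point measures. Since $\xi$ and $\eta$ are dependent, this needs a long Laplace transform computation.
4. The arguments of Mikosch and Resnick [12], who treated independent $\xi$ and $\eta$, are invoked to pass from this joint limit to the counts.
5. The geometric law is deduced from the result of [8] that a certain fractional integral of the inverse stable subordinator is exponentially distributed.

Later, Alsmeyer, Iksanov and Marynych [1] dispensed with Poissonization in limit theorems for normalized numbers of *occupied* boxes.

### What is new

The contribution is the proof, together with the explicit coupling in (c). None of the five stages is needed, and no renewal theorem, functional limit theorem or earlier result on the sieve is used. There are three observations.

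* Large values of $\xi$ and of $\eta$ come from opposite ends of $(0,1)$. They can therefore be read off from opposite halves of one planar Poisson process. The independence in the limit is then automatic.
* Only a lower bound for the number of gaps is needed. The upper bound follows from a first-moment identity, as in Scheffé's lemma.
* The geometric law follows from scaling and the Mecke formula.

The coupling adapts the quantile and order-statistics approach to stable limits of LePage, Woodroofe and Zinn [11]. The first-moment identity (Lemma 3) is a variant of one in the proof of [4, Theorem 7.1].

Apart from basic properties of Poisson processes, the proof cites only the Mecke formula [10, Chapter 4]. For a Poisson process $\Pi$ with Lebesgue mean measure and any measurable $h\ge0$, it states that
$$\mathbb E\sum_{p\in\Pi}h(p,\Pi\setminus\{p\})=\int\mathbb E\,h(p,\Pi)\,dp. \tag{M}$$

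Sections 2–4 contain the whole proof. An appendix, not used in it, shortens a step shared by the two companion theorems of [9].

## 2. The limit process and its geometric law

Let $\Pi$ be a Poisson process on $(0,\infty)\times\mathbb R$ with Lebesgue mean measure. A point $p=(s_p,y_p)$ has *time* $s_p$ and *height* $y_p$. Almost surely the times are distinct and the heights are nonzero. For each $\gamma>1$, almost surely
$$\sum_{p:\,s_p\le s}|y_p|^{-\gamma}<\infty\qquad\text{for all }s. \tag{1}$$
Indeed, only finitely many terms have $|y_p|\le1$, and the sum of the others has finite mean.

For $y\ne0$ put
$$f(y)=|y|^{-1/\alpha}\,\mathbf 1_{\{y>0\}},\qquad g(y)=(c|y|)^{-1/\alpha}\,\mathbf 1_{\{y<0\}}.$$
Then, for $x>0$,
$$\mathrm{Leb}\{f>x\}=x^{-\alpha},\qquad \mathrm{Leb}\{g>x\}=c^{-1}x^{-\alpha}. \tag{2}$$
By (2), $X(s)=\sum_{s_p\le s}f(y_p)$ is a subordinator with Laplace exponent
$$\int(1-e^{-zf(y)})\,dy=\int_0^\infty ze^{-zx}x^{-\alpha}\,dx=\Gamma(1-\alpha)z^\alpha.$$
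Also by (2), the points $(s_p,g(y_p))$ with $y_p<0$ form a Poisson process with mean measure $\mathrm{Leb}\otimes\nu$. It is independent of $X$, which uses only the points of positive height. Writing $X_p=X(s_p-)$, we may therefore take
$$R(u)=\#\{p\in\Pi:\ X_p\le u<X_p+g(y_p)\}.$$
For a fixed $u$, call the points counted here *active*.

For $\lambda>0$, the map $(s,y)\mapsto(\lambda^\alpha s,\lambda^{-\alpha}y)$ preserves the law of $\Pi$. It multiplies all the numbers $f(y_p)$, $g(y_p)$ and $X_p$ by $\lambda$. In particular, the law of $R(u)$ does not depend on $u>0$.

**Lemma 1.** *Fix $u>0$.*

(i) *Almost surely, no $X_p$ equals $u$, and exactly one point $p^*$ satisfies $X_{p^*}<u<X_{p^*}+f(y_{p^*})$.*

(ii) *$\mathbb ER(u)=1/c$, and $\mathbb P(R(u)\ge m)=(c+1)^{-m}$ for $m=0,1,2,\dots$*

*Proof.* (i) The set of all $X_p$ is countable. The intervals $(X_p,X_p+f(y_p))$ are disjoint. Those with $s_p\le s$ lie in $[0,X(s)]$ and have total length $X(s)$, which tends to infinity with $s$. So almost surely the assertion holds for Lebesgue-almost every $u$. By Fubini's theorem it has probability one for some $u$, and by scaling for every $u$.

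(ii) Put
$$\kappa(s)=\mathbb E\big[(u-X(s-))^{-\alpha};\ X(s-)<u\big].$$
Use (M) and (2) to count first the single point $p^*$, and then the active points, for which $X_p<u$ by (i). This gives
$$1=\int_0^\infty\kappa(s)\,ds,\qquad \mathbb ER(u)=\frac1c\int_0^\infty\kappa(s)\,ds=\frac1c.$$
In particular $R(u)$ is finite. Hence $\mathbf 1_{\{R(u)>m\}}$ equals the number of active points that are followed, in time, by exactly $m$ active points.

Let $R_s$ be the process $R$ built from the points with times greater than $s$, shifted back by $s$. An active point $p$ has $f(y_p)=0$, so the number of active points after it is $R_{s_p}(u-X_p)$. Thus (M) gives
$$\mathbb P(R(u)>m)=\iint\mathbb P\Big(X(s-)<u<X(s-)+g(y),\ \ R_s\big(u-X(s-)\big)=m\Big)\,dy\,ds.$$
For fixed $s$, the process $R_s$ is a copy of $R$ independent of $X(s-)$, and the law of $R_s(v)$ does not depend on $v>0$. The integrand therefore factorizes, and
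$$\mathbb P(R(u)>m)=\frac1c\,\mathbb P(R(u)=m).$$
Equivalently, $\mathbb P(R(u)\ge m)=(c+1)\,\mathbb P(R(u)\ge m+1)$. ∎

This proves part (b).

## 3. The coupling

Let $Q:(0,1)\to(0,1)$ be the quantile function of $W$. It is nondecreasing and maps the uniform law to the law of $W$. For $t>0$ put $a=a(t)=1/\bar F(t)$ and
$$w_t(y)=\begin{cases}Q(y/a),&0<y<a/2,\\ Q(1-|y|/a),&-a/2<y<0.\end{cases}$$

List the points of $\Pi$ in the strip $|y|<a/2$ in order of time. Their heights are independent and uniform on $(-a/2,a/2)$, so the values $w_t(y_p)$ are independent copies of $W$. Use them as the factors $W_1,W_2,\dots$ of a sieve whose balls $U_1,U_2,\dots$ are independent of $\Pi$. Let $L_n^t$ be its number of gaps after $n$ balls. For each $t$, the sequence $(L_n^t)_{n\ge1}$ has the same law as $(L_n)_{n\ge1}$.

Inside the strip define
$$f_t(y)=-\frac1t\log w_t(y),\qquad g_t(y)=-\frac1t\log(1-w_t(y)),$$
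and let both functions vanish outside it. Put $X_{p,t}=\sum_{q\in\Pi:\,s_q<s_p}f_t(y_q)$.

Since $a\to\infty$, each $p\in\Pi$ lies in the strip for all large $t$. It then has its own box, which has
$$\text{right end }e^{-tX_{p,t}},\qquad \text{left end }e^{-t(X_{p,t}+f_t(y_p))},\qquad \text{length }e^{-t(X_{p,t}+g_t(y_p))}. \tag{3}$$

**Lemma 2.** *As $t\to\infty$, we have $f_t(y)\to f(y)$ and $g_t(y)\to g(y)$ for every $y\ne0$. Almost surely, $X_{p,t}\to X_p$ for all $p\in\Pi$.*

*Proof.* The set $\{v:-\log Q(v)>x\}$ is an interval of length $\bar F(x)$ at the left end of $(0,1)$. So for $0<y<a/2$ and $x>0$,
$$y<a\bar F(tx)\ \Longrightarrow\ f_t(y)>x\ \Longrightarrow\ y\le a\bar F(tx). \tag{4}$$
By (H), $a\bar F(tx)\to x^{-\alpha}$. Hence $f_t(y)\to y^{-1/\alpha}$ for $y>0$. It follows that $w_t(y)\to0$, and so $g_t(y)\to0$.

For $y<0$, argue in the same way at the right end of $(0,1)$, using $a\bar G(tx)\to c^{-1}x^{-\alpha}$. This gives $g_t(y)\to(c|y|)^{-1/\alpha}$ and $f_t(y)\to0$.

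It remains to dominate the terms of $X_{p,t}$. Fix $\beta\in(\alpha,1)$. We use Potter's bound: there are $C,t_0>0$ such that
$$a\bar F(tx)\le Cx^{-\beta}\qquad(0<x\le1,\ t\ge t_0). \tag{5}$$
To check it, choose $t_0$ so that $\bar F(z)\le2^\beta\bar F(2z)$ for $z\ge t_0$. Iteration gives $\bar F(z)\le(2t/z)^\beta\bar F(t)$ for $t_0\le z\le t$. For $z<t_0$, use $\bar F(z)\le1$ and the case $z=t_0$. This yields (5) with $C=2^\beta/\bar F(t_0)$.

Since $Q$ is nondecreasing, $f_t(y)\le f_t(|y|)$. Taking $x=(2C/|y|)^{1/\beta}$ in (4) and (5), we obtain
$$f_t(y)\le(2C/|y|)^{1/\beta}\qquad(|y|\ge2C,\ t\ge t_0).$$
By (1), this bound is summable over the points earlier than $p$. Only finitely many of those points have $|y|<2C$. Dominated convergence gives $X_{p,t}\to X_p$. ∎

## 4. Counting the gaps

Let $\rho(x)=\bar G(x)/\bar F(x)$ for $x\ge0$. By (H), $\rho(x)\to1/c$ as $x\to\infty$. Since $\bar F$ is positive and nonincreasing, $\rho$ is also bounded.

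Let $V_n=\min(U_1,\dots,U_n)$, let $M_n$ be the index of the box containing $V_n$, and put
$$A_n=\log(T_{M_n-1}/V_n).$$
This is the logarithmic distance from the leftmost ball to the right end of its box.

**Lemma 3.** *For every $n\ge1$, $\ \mathbb EL_n=\mathbb E\rho(A_n)$.*

*Proof.* Put $D_k=\log(T_{k-1}/V_n)$, so that $\{M_n=k\}=\{0\le D_k<\xi_k\}$. A fixed subinterval of $(0,1]$ of length $z$ is empty with probability $(1-z)^n=\mathbb P(V_n>z)$. Conditionally on the factors, apply this to box $k$ and to $(0,T_{k-1}]$, and subtract:
$$\mathbb P(\text{box }k\text{ is a gap})=\mathbb P\big(T_{k-1}(1-W_k)<V_n\le T_{k-1}\big)=\mathbb P(0\le D_k<\eta_k).$$
Since $D_k$ is independent of $W_k$, this equals
$$\mathbb E\big[\bar G(D_k);\,D_k\ge0\big]=\mathbb E\big[\rho(D_k)\bar F(D_k);\,D_k\ge0\big]=\mathbb E\big[\rho(D_k);\,M_n=k\big].$$
Now sum over $k$. ∎

**Proof of (c).** Fix $u>0$ and put $n=\lfloor e^{ut}\rfloor$. Write $L=L_n^t$ and $R=R(u)$, and let $A$ be the variable $A_n$ of the sieve built in Section 3.

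Condition on a realization of $\Pi$ for which $R<\infty$ and the conclusions of Lemmas 1(i) and 2 hold. The balls remain independent and uniform. The bounds $1-nz\le(1-z)^n\le e^{-nz}$ show that, for intervals $I_t\subset(0,1]$ of length $e^{-t(x+o(1))}$,
$$\mathbb P(I_t\text{ contains one of the first }n\text{ balls})\ \longrightarrow\ \begin{cases}1,&x<u,\\0,&x>u.\end{cases} \tag{6}$$

*Every active point gives a gap.* Let $p$ be active, so that $X_p<u<X_p+g(y_p)$. Apply (3), Lemma 2 and (6). With probability tending to one, the interval from $0$ to the right end of the box of $p$ contains a ball, while the box itself is empty. So this box is a gap.

There are finitely many active points, and they have distinct boxes. Hence $\mathbb P(L<R\mid\Pi)\to0$ almost surely. Since $\mathbb ER<\infty$, dominated convergence gives
$$\mathbb E(R-L)^+\le\mathbb E\big[R\,\mathbb P(L<R\mid\Pi)\big]\to0. \tag{7}$$

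*The expectations agree in the limit.* Applying (6) to the intervals $(0,e^{-tx}]$ shows that $-t^{-1}\log V_n\to u$ in probability. Recall that $X_{p^*}<u<X_{p^*}+f(y_{p^*})$. By (3) and Lemma 2, $V_n$ therefore lies in the box of $p^*$ with probability tending to one. Consequently
$$A/t\to u-X_{p^*}>0\qquad\text{in probability}.$$
Thus $A\to\infty$ in probability, conditionally on $\Pi$ and hence unconditionally. Lemma 3, bounded convergence and Lemma 1(ii) give
$$\mathbb EL=\mathbb E\rho(A)\to1/c=\mathbb ER. \tag{8}$$

Finally, by (7) and (8),
$$\mathbb E|L-R|=\mathbb EL-\mathbb ER+2\,\mathbb E(R-L)^+\to0.$$
This proves (c). The coupling does not depend on $u$, so the coupled versions of the vectors in (a) converge in $L^1$, and (a) follows. The proof of the theorem is complete. ∎

## Appendix. The reduction used in the companion theorems

Theorems 1.4 and 1.5 of [9] concern other tail regimes, in which $L_n\to\infty$ in probability. Put $S_k=-\log T_k$. Their proofs first replace $L_{\lfloor e^x\rfloor}$ by
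$$N(x)=\#\{k\ge1:\ S_{k-1}\le x<S_{k-1}+\eta_k\},$$
and then analyse $N$. We do not revisit the analysis of $N$. The replacement, however, rests on Lemmas 2.1–2.3 of [9] and occupies Sections 2–4 there. The following estimate does the same work. It uses the idea, found in [5] and [1], that a box is typically occupied exactly when its length is at least $1/n$.

**Proposition.** *For any law of $W$ on $(0,1)$, the quantity $\mathbb E|L_{\lfloor e^x\rfloor}-N(x)|$ is bounded over $x\ge0$. If $\mathbb E\xi=\infty$, it tends to $0$ as $x\to\infty$.*

*Proof.* Let $n=\lfloor e^x\rfloor$, so that $e^x/2\le n\le e^x$. Consider an interval of length $e^{-z}$. If $z>x$, it is hit by a ball with probability at most $ne^{-z}\le e^{x-z}$. If $z\le x$, it is missed with probability at most
$$\exp(-ne^{-z})\le\frac{1}{e\,ne^{-z}}\le e^{z-x}.$$
So the indicator that it is hit differs from $\mathbf 1_{\{z\le x\}}$ with probability at most $e^{-|x-z|}$. Now compare, term by term,
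$$L_n=\sum_{k\ge1}\big(\mathbf 1_{\{(0,T_{k-1}]\text{ is hit}\}}-\mathbf 1_{\{\text{box }k\text{ is hit}\}}\big),\qquad N(x)=\sum_{k\ge1}\big(\mathbf 1_{\{S_{k-1}\le x\}}-\mathbf 1_{\{S_{k-1}+\eta_k\le x\}}\big).$$
Since $\eta_k$ is independent of $S_{k-1}$, we get
$$\mathbb E|L_n-N(x)|\le H(x)+\mathbb EH(x-\eta),\qquad\text{where } H(x)=\sum_{k\ge0}\mathbb Ee^{-|x-S_k|}.$$

Let $r(x)=\sum_{k\ge0}\mathbb P(x\le S_k<x+1)$. By classical renewal theory [2, Chapter XI], $r$ is bounded on $\mathbb R$. If $\mathbb E\xi=\infty$, then $r(x)\to0$ as $x\to\infty$, in both the lattice and the nonlattice case. Since
$$H(x)\le\sum_{j\in\mathbb Z}e^{1-|j|}\,r(x+j),$$
dominated convergence transfers both properties to $H(x)$, and then to $\mathbb EH(x-\eta)$. ∎
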